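\documentclass[11pt,fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ob}{\mathcal O}

\begin{document}

\title{Deformations of Braided Algebras from One Yang-Baxter Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saito and Zappala proved that the second Yang-Baxter Hochschild cohomology group of a braided
algebra classifies its infinitesimal deformations, and that the obstructions to higher
deformations lie in the third group. We give short proofs of both statements, for arbitrary
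modules over a commutative ring and for deformations of every order. The classification and the
identity $\delta^2\delta^1=0$ are read off together from two first order expansions. For the
obstructions, a construction of Lebed turns the four axioms of a braided algebra into one
Yang-Baxter equation. The components of the third differential then become the colorings of one
eight-term operator, and one telescoping sum replaces the cancellations of diagrams.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Gerstenhaber \cite{Ger} and of Nijenhuis and Richardson \cite{NR},
deformations of an algebraic structure have been described by cohomology. The second group
parametrizes first order deformations, and the third receives the obstructions to continuing
them. For Yang-Baxter (YB) operators, a deformation cohomology is due to Eisermann \cite{Eis}.

A braided algebra \cite{Baez} carries both an associative multiplication and a YB operator. It
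has four axioms: the Yang-Baxter equation, associativity, and two mixed relations called YI and
IY. Saito and Zappala \cite{SZ} introduced Yang-Baxter Hochschild (YBH) cohomology for these
algebras. Their main theorem \cite[Theorem~3.9]{SZ} identifies $H^2_{\rm YBH}$ with the set of
classes of infinitesimal deformations. Its companion \cite[Theorems~6.5 and~6.8]{SZ} places the
higher obstructions in $H^3_{\rm YBH}$.

In \cite{SZ}, the identities $\delta^2\delta^1=0$ and $\delta^3\delta^2=0$ are checked by
canceling diagrams, one component at a time. The cocycle property of the quadratic obstruction
takes a further diagrammatic appendix. For arbitrary order, \cite{SZ} refers to the method of
\cite{SZBC}, which applies the calculus of deviations of Markl and Stasheff \cite{MS} to the
diagrams behind the individual components of $\delta^3$.

The present article proves both theorems without these computations. The classification,
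Theorem~\ref{thm:class}, takes one paragraph. The equivalences act on deformations by
translation by $\delta^1f$, and this one fact shows that coboundaries are cocycles and that the
orbits are the cohomology classes. For the obstruction theorem, Theorem~\ref{thm:obs}, we
combine the multiplication and the YB operator into a single map $\sigma$ on four colored copies
of the module. The failures of the four axioms are the colored parts of
$\sigma_1\sigma_2\sigma_1-\sigma_2\sigma_1\sigma_2$ (Lemma~\ref{lem:color}), and this difference
satisfies one linear identity (Lemma~\ref{lem:oct}). The lowest order term of that identity
gives both $\delta^3\delta^2=0$ and the cocycle property in every order.

The ingredients have the following sources. Viewing cohomology classes as orbits is the
classical method of \cite{Ger,NR}; for Theorem~\ref{thm:class} we only observe that it makes
the preparatory lemmas of \cite{SZ} unnecessary. The map $\sigma$ is Lebed's
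\cite{Leb1,Leb2}. She showed that associativity and the compatibility of a crossing with
multiplications are colored Yang-Baxter equations. Lemma~\ref{lem:oct} is the additive form of
the Zamolodchikov relation among reduced words (see \cite{KV}). Deducing that an obstruction is
a cocycle from an identity among the failures of the axioms is the principle of \cite{MS}. What
we add is that Lebed's construction, applied to maps which do \emph{not} satisfy the axioms,
produces the whole third YBH differential from a single formula, so that this principle is
needed only once. No result of these papers is assumed in the proofs.

Section~\ref{sec:ba} fixes the definitions. The classification is proved in
Section~\ref{sec:two}, and the obstruction theorem in Section~\ref{sec:three}.
Appendix~\ref{app} writes out the components of the third differential and matches them with
those of \cite{SZ}, where three misprints have to be corrected.

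All modules are over a commutative unital ring $\kk$, with no finiteness or flatness assumption.
For a map $h$ between tensor powers, $h_i$ stands for
$\id^{\otimes(i-1)}\otimes h\otimes\id\otimes\cdots\otimes\id$, that is, $h$ applied to
consecutive factors starting at the $i$th. Maps are composed from right to left. We drop the
subscript YBH from cochain and cohomology groups.

\section{Braided algebras and their defects}\label{sec:ba}

This section collects the four axioms into one equation and recalls the notion of deformation.

\begin{definition}
A \emph{pair} on a module $V$ is $s=(R,\mu)$, where $R:V^{\otimes2}\to V^{\otimes2}$ and
$\mu:V^{\otimes2}\to V$ are arbitrary linear maps. Its \emph{defect} is
\[
F(s)=\bigl(R_1R_2R_1-R_2R_1R_2,\ \ \mu_2R_1R_2-R\mu_1,\ \ \mu_1R_2R_1-R\mu_2,\ \
\mu\mu_1-\mu\mu_2\bigr).
\]
We call $(V,s)$ a \emph{braided algebra} if $R$ is invertible and $F(s)=0$.
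\end{definition}

The four entries express the Yang-Baxter equation, YI, IY and associativity, in this order. For
an automorphism $g$ of the module $V$, put
\[
s^g=\bigl((g\otimes g)^{-1}R\,(g\otimes g),\ \ g^{-1}\mu\,(g\otimes g)\bigr).
\]
Thus $g$ is an isomorphism from $(V,s')$ to $(V,s)$ exactly when $s'=s^g$. In each composite
occurring in $F(s^g)$, the inner copies of $g$ and $g^{-1}$ cancel. Hence
\begin{equation}\label{eq:transport}
F(s)=0\quad\Longrightarrow\quad F(s^g)=0 .
\end{equation}

Let $\kk_n=\kk[\hbar]/(\hbar^{n+1})$ and $V_n=V\otimes\kk_n$. Tensor powers of $V_n$ are taken
over $\kk_n$. A $\kk_n$-linear map between two of them is uniquely a polynomial in $\hbar$ of
degree at most $n$, whose coefficients are linear maps between the corresponding powers of $V$.

\begin{definition}
A \emph{deformation of order $n$} of a braided algebra $(V,s_0)$ is a braided algebra structure
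$s$ on $V_n$ over $\kk_n$ with $s\equiv s_0 \pmod\hbar$. It is \emph{infinitesimal} if $n=1$.
Two deformations are \emph{equivalent} if they are related by an isomorphism that reduces to the
identity modulo $\hbar$.
\end{definition}

Since $\hbar$ is nilpotent, a map that is invertible modulo $\hbar$ is invertible. So a pair
$s\equiv s_0\pmod\hbar$ is a deformation if and only if $F(s)=0$.

\section{Second cohomology and infinitesimal deformations}\label{sec:two}

Here we recall the first two differentials of \cite{SZ} and prove the classification. Fix a
braided algebra $(V,s_0)$ with $s_0=(R,\mu)$.

\subsection{The first two differentials}

Writing $C^{p,q}=\Hom(V^{\otimes p},V^{\otimes q})$, the cochain groups are
\[
C^1=C^{1,1},\qquad C^2=C^{2,2}\oplus C^{2,1},\qquad
C^3=C^{3,3}\oplus C^{3,2}\oplus C^{3,2}\oplus C^{3,1}.
\]
Pairs lie in $C^2$ and defects lie in $C^3$. For $f\in C^1$,
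\[
\delta^1f=\bigl(R(f_1+f_2)-(f_1+f_2)R,\ \ \mu(f_1+f_2)-f\mu\bigr).
\]
For $c=(\phi,\psi)\in C^2$, the four components of $\delta^2c$ are
\begin{align*}
\delta^2_{\rm YB}c&=\phi_1R_2R_1+R_1\phi_2R_1+R_1R_2\phi_1
                   -\phi_2R_1R_2-R_2\phi_1R_2-R_2R_1\phi_2,\\
\delta^2_{\rm YI}c&=\psi_2R_1R_2+\mu_2\phi_1R_2+\mu_2R_1\phi_2-\phi\mu_1-R\psi_1,\\
\delta^2_{\rm IY}c&=\psi_1R_2R_1+\mu_1\phi_2R_1+\mu_1R_2\phi_1-\phi\mu_2-R\psi_2,\\
\delta^2_{\rm H}c&=\psi\mu_1+\mu\psi_1-\psi\mu_2-\mu\psi_2 .
\end{align*}
These are obtained from $F(s_0)$ by replacing one letter at a time, $R$ by $\phi$ or $\mu$ by
$\psi$. So the product rule gives, for $n\ge1$ and every pair $s\equiv s_0\pmod\hbar$ on $V_n$,
\begin{equation}\label{eq:lin}
F(s+\hbar^nc)=F(s)+\hbar^n\,\delta^2c .
\end{equation}

\subsection{Classification of infinitesimal deformations}

\begin{theorem}\label{thm:class}
We have $\delta^2\delta^1=0$, and $c\mapsto s_0+\hbar c$ induces a bijection from
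$H^2=\ker\delta^2/\operatorname{im}\delta^1$ to the set of equivalence classes of infinitesimal
deformations of $(V,s_0)$.
\end{theorem}

\begin{proof}
By \eqref{eq:lin}, $F(s_0+\hbar c)=\hbar\,\delta^2c$. Hence the infinitesimal deformations are
exactly the pairs $s_0+\hbar c$ with $c\in\ker\delta^2$. The automorphisms of $V_1$ that reduce
to the identity are the maps $g=\id+\hbar f$ with $f\in C^1$. Substituting
$g^{-1}=\id-\hbar f$ and $(g\otimes g)^{\pm1}=\id\pm\hbar(f_1+f_2)$ in the definition of $s^g$
gives
\[
(s_0+\hbar c)^g=s_0+\hbar\,(c+\delta^1f).
\]
For $c=0$ the left side is a deformation by \eqref{eq:transport}, so $\delta^2\delta^1f=0$. For
general $c$, the formula says that $s_0+\hbar c$ and $s_0+\hbar c'$ are equivalent if and only
if $c'-c\in\operatorname{im}\delta^1$.
\end{proof}

\section{Third cohomology and higher deformations}\label{sec:three}

We now find a linear identity satisfied by every defect, and deduce the obstruction theorem from
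it. In the first two subsections $s=(R,\mu)$ is an arbitrary pair, subject to no axiom.

\subsection{One equation for the four axioms}

Let $A=V\oplus\kk e$. Extend $\mu$ to $A$ so that $e$ is a unit, and extend $R$ by
$R(e\otimes a)=a\otimes e$ and $R(a\otimes e)=e\otimes a$ for $a\in A$. We think of $e$ as a
blank, and write $\eta_i$ for the insertion of $e$ as the $i$th tensor factor.

Let $W=A^{(1)}\oplus\cdots\oplus A^{(4)}$ be the sum of four copies of $A$, whose labels we call
\emph{colors}. Following \cite{Leb2}, define $\sigma:W^{\otimes2}\to W^{\otimes2}$ by the maps
\[
A^{(p)}\otimes A^{(q)}\longrightarrow A^{(q)}\otimes A^{(p)},\qquad
\sigma=\begin{cases}R&\text{if }p<q,\\ \eta_1\mu&\text{if }p=q,\\ 0&\text{if }p>q.\end{cases}
\]
Thus different colors cross, while equal colors multiply and leave a blank.

To $x=(\beta,\alpha,\alpha',\gamma)\in C^3$ we attach an endomorphism $\widehat x$ of
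$W^{\otimes3}$ which takes the colors $(p,q,r)$ to $(r,q,p)$. It is zero if some argument is
$e$, and it is zero unless $p\le q\le r$. On arguments from $V$ it is
\[
\widehat x=\begin{cases}
\beta&\text{if }p<q<r,\\
-\eta_2\alpha&\text{if }p=q<r,\\
\eta_1\alpha'&\text{if }p<q=r,\\
\eta_1\eta_1\gamma&\text{if }p=q=r.
\end{cases}
\]

\begin{lemma}\label{lem:color}
For every pair $s$ we have $\sigma_1\sigma_2\sigma_1-\sigma_2\sigma_1\sigma_2=\widehat{F(s)}$.
\end{lemma}

\begin{proof}
On the colors $(p,q,r)$, each triple product applies $\sigma$ once to each of $(p,q)$, $(p,r)$
and $(q,r)$. So both vanish unless $p\le q\le r$. In the remaining cases, since $R$ moves a blank
and $\mu$ absorbs it, they are the following maps on $A^{\otimes3}$:
\[
\begin{array}{c|l|l}
 &\sigma_1\sigma_2\sigma_1&\sigma_2\sigma_1\sigma_2\\ \hline
p<q<r&R_1R_2R_1&R_2R_1R_2\\
p=q<r&\eta_2\,R\mu_1&\eta_2\,\mu_2R_1R_2\\
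p<q=r&\eta_1\,\mu_1R_2R_1&\eta_1\,R\mu_2\\
p=q=r&\eta_1\eta_1\,\mu\mu_1&\eta_1\eta_1\,\mu\mu_2
\end{array}
\]
On $V^{\otimes3}$ the differences are those prescribed by $\widehat{F(s)}$. If one argument is
$e$, the two entries of a row apply the same single map, $R$ or $\mu$, to the other two
arguments, and put the blanks in the same places. The difference is then zero.
\end{proof}

\subsection{The third differential}

For an endomorphism $y$ of $W^{\otimes3}$, define an endomorphism of $W^{\otimes4}$ by
\begin{equation}\label{eq:D}
\begin{aligned}
D_\sigma(y)={}&y_1\sigma_3\sigma_2\sigma_1+\sigma_2\sigma_1y_2\sigma_1
 +\sigma_2\sigma_3y_1\sigma_3+y_2\sigma_1\sigma_2\sigma_3\\
&-\sigma_1\sigma_2\sigma_3y_1-\sigma_1y_2\sigma_1\sigma_2
 -\sigma_3y_1\sigma_3\sigma_2-\sigma_3\sigma_2\sigma_1y_2 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:oct}
We have $D_\sigma(\sigma_1\sigma_2\sigma_1-\sigma_2\sigma_1\sigma_2)=0$.
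\end{lemma}

\begin{proof}
Abbreviate $\sigma_i$ to $i$. Using only $\sigma_1\sigma_3=\sigma_3\sigma_1$ for the equalities,
form the chains
\begin{align*}
&\underline{121}321\to21\underline{232}1\to213231=23\underline{121}3
 \to\underline{232}123\to323123,\\
&123\underline{121}\to1\underline{232}12\to132312=3\underline{121}32
 \to321\underline{232}\to321323 .
\end{align*}
Each arrow replaces the underlined $121$ by $212$, or $232$ by $323$. For
$y=\sigma_1\sigma_2\sigma_1-\sigma_2\sigma_1\sigma_2$, the eight differences between the source
and the target of an arrow are the eight words in \eqref{eq:D}, in order. Therefore
\[
D_\sigma(y)=(121321-323123)-(123121-321323),
\]
which is zero, again because $\sigma_1\sigma_3=\sigma_3\sigma_1$.
\end{proof}

\begin{definition}\label{def:d3}
Let $w$ be one of the eight color sequences
\[
1234,\quad1123,\quad1223,\quad1233,\quad1122,\quad1112,\quad1222,\quad1111 .
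\]
For $x\in C^3$, let $\delta^3_w(x)$ be the following map on $V^{\otimes4}$: color the four
factors by $w$, apply $D_\sigma(\widehat x)$, and erase the blanks and the colors. Put
$\delta^3[s](x)=(\delta^3_w(x))_w$.
\end{definition}

The two lemmas give, for every pair $s$ over every commutative ring,
\begin{equation}\label{eq:bianchi}
\delta^3[s]\bigl(F(s)\bigr)=0 .
\end{equation}
For a braided algebra $(V,s_0)$ we write $\delta^3=\delta^3[s_0]$. The next statement, proved by
substitution in Appendix~\ref{app}, identifies this map. It is needed only to compare
Theorem~\ref{thm:obs} with \cite{SZ}.

\begin{proposition}\label{pro:compare}
The map $\delta^3_w(x)$ lies in $C^{4,m}$, where $m$ is the number of colors in $w$. The seven
components with $w\ne1223$ are, up to an overall sign in each, the components of the third YBH
differential of \cite[Section~6.1]{SZ}, read with the corrections in Remark~\ref{rmk:misprints}.
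\end{proposition}

The component $1223$ does not occur in \cite[Section~6.1]{SZ}. Including it can only shrink the
kernel. So our $H^3$ below is a submodule of the group defined there, and the results of the
next subsection hold for either group.

\subsection{Obstructions of arbitrary order}

Let $s$ be a deformation of order $n\ge1$ of $(V,s_0)$. Regard it as a pair on $V_{n+1}$ whose
coefficient of $\hbar^{n+1}$ is zero. Its defect vanishes modulo $\hbar^{n+1}$, so that
\[
F(s)=\hbar^{n+1}\,\Ob(s)\qquad\text{for a unique }\Ob(s)\in C^3 .
\]
The entries of $\Ob(s)$ are the sums denoted in \cite[Section~6.3]{SZ} by $\Theta_{n+1}$, by
$\Xi_{n+1}-\Omega_{n+1}$ (one for each mixed axiom), and by $\Lambda_{n+1}$.

\begin{theorem}\label{thm:obs}
We have $\delta^3\delta^2=0$ and $\delta^3\Ob(s)=0$. For $c\in C^2$, the pair $s+\hbar^{n+1}c$
is a deformation of order $n+1$ if and only if $\delta^2c+\Ob(s)=0$. Hence $s$ extends to order
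$n+1$ if and only if the class of $\Ob(s)$ in $H^3=\ker\delta^3/\operatorname{im}\delta^2$
vanishes.
\end{theorem}

\begin{proof}
Let $t\equiv s_0\pmod\hbar$ be any pair on $V_N$ whose defect has the form $F(t)=\hbar^Nx$ with
$x\in C^3$. The operator $\delta^3[t]$ is $\kk_N$-linear. It reduces to $\delta^3$ modulo
$\hbar$, because the map $\sigma$ of $t$ reduces to that of $s_0$. So \eqref{eq:bianchi}, over
the ring $\kk_N$, reads
\[
0=\delta^3[t](\hbar^Nx)=\hbar^N\,\delta^3x ,
\]
and $\delta^3x=0$. Taking $N=1$ and $t=s_0+\hbar c$ gives $\delta^3\delta^2c=0$. Taking $N=n+1$
and $t=s$ gives $\delta^3\Ob(s)=0$. Finally, \eqref{eq:lin} gives
$F(s+\hbar^{n+1}c)=\hbar^{n+1}\bigl(\Ob(s)+\delta^2c\bigr)$.
\end{proof}

Induction on the order now yields the integrability criterion of \cite{SZ}.

\begin{corollary}
If $H^3=0$, every infinitesimal deformation extends to a power series $s_0+\hbar c+\cdots$ whose
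truncations are deformations of all orders.
\end{corollary}

\appendix

\section{Proof of Proposition~\ref{pro:compare}}\label{app}

No cancellation takes place here, since each term of \eqref{eq:D} gives a single word or zero.
Read a term from right to left, keeping track of colors and blanks. The colors met by each
letter are weakly increasing. After blanks are erased, the letters act as follows.
\begin{itemize}
\item If one of its arguments is blank, $\sigma$ acts as the identity and $\widehat x$ as zero.
\item Otherwise $\sigma$ acts as $R$ or $\mu$, and $\widehat x$ as $\beta$, $-\alpha$, $\alpha'$
or $\gamma$, according to the colors.
\end{itemize}
For example, take $y=\widehat x$, the word $\sigma_1\sigma_2\sigma_3y_1$ and $w=1123$. With the
blank underlined, the successive steps are
\[
1123\xrightarrow{\ -\alpha_1\ }2\underline{1}13\xrightarrow{\ R_2\ }2\underline{1}31
\xrightarrow{\ \id\ }23\underline{1}1\xrightarrow{\ R_1\ }32\underline{1}1 .
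\]
This word has a minus sign in \eqref{eq:D}, so it contributes $R_1R_2\alpha_1$.

For $w=1234$ no blank appears, and $\delta^3_{1234}(x)=D_R(\beta)$. Each of the other components
is the sum of its column below.
\[
\begin{array}{r|r|r|r}
\text{term}&1123&1223&1233\\ \hline
y_1\sigma_3\sigma_2\sigma_1&0&-\alpha_1R_3R_2R_1&\alpha'_1R_3R_2R_1\\
\sigma_2\sigma_1y_2\sigma_1&\beta\mu_1&\mu_2R_1\beta_2R_1&R_1\alpha'_2R_1\\
\sigma_2\sigma_3y_1\sigma_3&-R_2\alpha_1R_3&\mu_2R_3\beta_1R_3&0\\
y_2\sigma_1\sigma_2\sigma_3&-\alpha_2R_1R_2R_3&\alpha'_2R_1R_2R_3&\beta\mu_3\\
-\sigma_1\sigma_2\sigma_3y_1&R_1R_2\alpha_1&-R_1R_2\alpha'_1&-\mu_1R_2R_3\beta_1\\
-\sigma_1y_2\sigma_1\sigma_2&R_1\alpha_2R_1R_2&-\beta\mu_2&-\mu_1\beta_2R_1R_2\\
-\sigma_3y_1\sigma_3\sigma_2&-\mu_3\beta_1R_3R_2&0&-R_2\alpha'_1R_3R_2\\
-\sigma_3\sigma_2\sigma_1y_2&-\mu_3R_2R_1\beta_2&R_2R_1\alpha_2&-R_2R_1\alpha'_2
\end{array}
\]
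\[
\begin{array}{r|r|r|r|r}
\text{term}&1122&1112&1222&1111\\ \hline
y_1\sigma_3\sigma_2\sigma_1&0&0&\gamma_1R_3R_2R_1&0\\
\sigma_2\sigma_1y_2\sigma_1&\alpha'\mu_1&-\alpha\mu_1&\mu_1\alpha'_2R_1&\gamma\mu_1\\
\sigma_2\sigma_3y_1\sigma_3&0&-\mu_2\alpha_1R_3&0&0\\
y_2\sigma_1\sigma_2\sigma_3&-\alpha\mu_3&\gamma_2R_1R_2R_3&\alpha'\mu_3&\gamma\mu_3\\
-\sigma_1\sigma_2\sigma_3y_1&\mu_1R_2\alpha_1&-R\gamma_1&-\mu_1R_2\alpha'_1&-\mu\gamma_1\\
-\sigma_1y_2\sigma_1\sigma_2&\mu_1\alpha_2R_1R_2&\alpha\mu_2&-\alpha'\mu_2&-\gamma\mu_2\\
-\sigma_3y_1\sigma_3\sigma_2&-\mu_2\alpha'_1R_3R_2&0&0&0\\
-\sigma_3\sigma_2\sigma_1y_2&-\mu_2R_1\alpha'_2&\mu_2R_1\alpha_2&-R\gamma_2&-\mu\gamma_2
\end{array}
\]
Every entry has the stated target. The columns $1123$, $1122$ and $1112$ are the maps
$-\delta^{3,1}_{\rm YI}$, $\delta^{3,2}_{\rm YI}$ and $\delta^{3,3}_{\rm YI}$ of \cite{SZ}. The
column $1111$ is the Hochschild differential up to sign.

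Reversing the order of tensor factors exchanges $\alpha$ with $\alpha'$ and changes the signs of
$\beta$ and $\gamma$, as it does for defects. Up to sign, this reversal takes the columns $1123$
and $1112$ to $1233$ and $1222$, and preserves $1122$. These are therefore the IY counterparts,
which \cite{SZ} defines by analogy. The remaining component $\delta^3_{\rm YB}$ is named but not
written out in \cite{SZ}; we take it to be the eight-term operator $D_R$ of the Zamolodchikov
relation. \qed

\begin{remark}\label{rmk:misprints}
The formulas printed in the arXiv version of \cite[Section~6.1]{SZ} differ from the columns
above in three places.
\begin{enumerate}
\item In $\delta^{3,1}_{\rm YI}$, the word $R_1R_2\alpha_1$ appears as $R_2R_1\alpha_1$.
\item In $\delta^{3,2}_{\rm YI}$, the words $\mu_1\alpha_2R_1R_2$ and $\mu_2\alpha'_1R_3R_2$
appear with their first two factors interchanged.
\item In $\delta^{3,3}_{\rm YI}$, the two terms containing $\gamma$ have the opposite sign. That
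sign fits the opposite convention for $\delta^2_{\rm H}$.
\end{enumerate}
In (2) the printed maps cannot be composed. With (1) or (3) as printed, $\delta^3\delta^2$ would
be nonzero. To see this, let $V=\mathbb Q[u]/(u^2)$ with $u$ odd, and let
$R(a\otimes b)=(-1)^{|a||b|}\,b\otimes a$. Put $\psi(1\otimes u)=1$, let $\psi$ vanish on the
other basis tensors, and take $x=\delta^2(0,\psi)$. Then
$\alpha(1\otimes u\otimes u)=-2\,u\otimes1$ and $\gamma(1\otimes1\otimes u)=-1$. The corrected
maps vanish on $x$ by Theorem~\ref{thm:obs}. The printed ones therefore give
\begin{align*}
(R_1R_2-R_2R_1)\,\alpha_1(1\otimes u\otimes u\otimes1)
 &=2\,(1\otimes1\otimes u-1\otimes u\otimes1),\\
2\,(R\gamma_1-\gamma_2R_1R_2R_3)(1\otimes1\otimes u\otimes u)&=-4\,u\otimes1 ,
\end{align*}
and neither is zero. These misprints do not affect Theorem~\ref{thm:class}.
\end{remark}

\end{document}
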